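\documentclass[oneside,english]{amsart}
\usepackage{amsthm,amssymb}
\usepackage{babel}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Weakly Dense Algebras Which Are Not Ultraweakly Dense}
\author{Claude}
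\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a proper, ultraweakly closed algebra of Hilbert space
operators which is dense in the weak operator topology. An operator $T$
of class $C_{0}$ belongs to such an algebra precisely when no function
$u(T)$ is a nonzero compact operator. The same condition characterizes
the operators of class $C_{0}$ which belong to a proper, weakly closed
transitive algebra, so that Lomonosov's density theorem has a converse in
this class.
\end{abstract}
\maketitle

\section{Introduction}

Unbounded commutants owe much of their interest to a method of Arveson
\cite{arv67}. Given a transitive algebra $\cA\subset\cB(\cH)$, one regards
the invariant subspaces of its finite ampliations as graphs of linear
transformations commuting with $\cA$. In this way Arveson proved that
$\cA$ is weakly dense if it contains a maximal abelian selfadjoint algebra
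or the unilateral shift. The study of the closability property in
\cite{BDFP} grew out of this method, and Bercovici \cite{ber09} described
the closed transformations which commute with an operator of class
$C_{0}$.

The method deals with finitely many vectors at a time, and thus it does not
address the ultraweak topology. Ultraweak density does hold for transitive
algebras containing a maximal abelian selfadjoint algebra \cite{arv74} or a
nonzero compact operator \cite{lom}. The weak and ultraweak closures of a
selfadjoint algebra coincide, while Wogen \cite{wogen} showed that they can
differ for a singly generated algebra. This leaves the question whether
\emph{every weakly dense subalgebra of $\cB(\cH)$ is ultraweakly dense},
to which we know of no earlier answer. The transitive algebra problem was
recently solved in the negative by OpenAI \cite{oai} (see also \cite{MT}),
and an operator without nontrivial invariant subspaces was then constructed
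by Anthropic (see the account in \cite{MG}). The algebras obtained in these
works commute with a nonscalar operator, so they are not weakly dense.

We will show that the answer is negative. In fact, every trace class
operator of infinite rank, extended by zero to a larger space, annihilates
a weakly dense algebra. The Schatten classes give a scale of density
properties between weak and ultraweak density, and all of these are
distinct for algebras (Theorem \ref{thm:main}). These facts follow from a
dilation theorem: a weakly dense \emph{linear space} of compact operators,
of countable dimension, is always the compression of a weakly dense
\emph{algebra} (Theorem \ref{thm:compression}).

We then determine the operators $T$ of class $C_{0}$ which force density.
Under finiteness assumptions on $T$, positive results go back to Moore and
Nordgren \cite{MN,nord}. We prove, with no such assumption, that there are
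only two possibilities (Theorem \ref{thm:C0}). Either some $u(T)$,
$u\in H^{\infty}$, is compact and nonzero, in which case Lomonosov's
theorem applies, or $T$ belongs both to a transitive algebra which is not
weakly dense and to a weakly dense algebra which is not ultraweakly dense.

One essential device is borrowed from \cite{oai}: we work over the dyadic
odometer, with weights depending on the residues of the base point, so that
translation always improves all but finitely many weights. The choice of
rapidly growing parameters, alternating with compactness arguments, is in
the tradition of Enflo and Read and is also used in the construction
described in \cite{MG}. Transitivity of linear spaces is studied by means
of annihilators in \cite{DMR}. The determinant argument in Section
\ref{sec:C0} is modeled on the construction of scalar multiples for weak
contractions \cite[Chapter VIII]{SNF}.

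\section{Preliminaries}

All Hilbert spaces are complex and separable. The bounded operators from
$\cH$ to $\cH'$ form the space $\cB(\cH,\cH')$, and a \emph{quasiaffinity}
is an injective operator with dense range. The operator
$h\mapsto\langle h,\eta\rangle\xi$ is denoted $\xi\eta^{*}$, and $\odot$
indicates an algebraic tensor product. Algebras are not assumed to be
closed or unital unless this is specified.

Let $\mu_{1}(\tau)\ge\mu_{2}(\tau)\ge\cdots$ be the singular values of an
operator $\tau$. For $0\le p\le1$ we set
\[
N_{p}(\tau)=\sum_{\mu_{j}(\tau)\ne0}\mu_{j}(\tau)^{p},\qquad
\cS_{p}=\{\tau:N_{p}(\tau)<\infty\}.
\]
Thus $N_{0}$ is the rank and $N_{1}$ is the trace norm. The function
$N_{p}$ is subadditive \cite{mcc}, it is lower semicontinuous in the weak
operator topology, and $N_{p}(A\tau B)\le(\|A\|\|B\|)^{p}N_{p}(\tau)$. We
say that $\tau\in\cS_{1}$ \emph{annihilates} a linear manifold
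$\cL\subset\cB(\cH)$ if $\tr(\tau A)=0$ for all $A\in\cL$, and that $\cL$
is \emph{$p$-dense} if it is not annihilated by any nonzero element of
$\cS_{p}$. By the Hahn--Banach theorem, $0$-dense means weakly dense and
$1$-dense means ultraweakly dense. A unital algebra is \emph{transitive},
i.e.\ it has no nontrivial closed invariant subspace, if and only if no
operator of rank one annihilates it.

A completely nonunitary contraction $T$ is of class $C_{0}$ if the kernel
of its functional calculus $u\mapsto u(T)$, $u\in H^{\infty}$, is not zero.
This kernel is then $mH^{\infty}$ for an inner function $m$, the minimal
function of $T$. We write $S(m)$ for the compression of the shift to
$\cH(m)=H^{2}\ominus mH^{2}$, and $\wedge$ for the greatest common inner
divisor.

The next statement lists the known results used below. Part (1) is a
standard consequence of Lomonosov's lemma \cite{lom} (cf.\
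\cite[Chapter 8]{RR}), (2) is from \cite{oai,MT}, (3) is from
\cite[Chapter VI]{SNF}, (4) is \cite[Proposition II.4.9]{berbook}, (5) is
\cite[Theorem III.1.14]{berbook}, and (6) is a special case of Wolff's
theorem \cite{wolff}.

\begin{thm}
\label{thm:known}Let $T$ be an operator of class $C_{0}$ with minimal
function $m$.
\begin{enumerate}
\item A norm closed transitive algebra which contains a nonzero compact
operator contains all compact operators.
\item There is a unital transitive algebra on $\ell^{2}$ which is not
weakly dense.
\item Up to unitary equivalence, $T$ is the compression of the shift to
$H^{2}(\cE)\ominus\Theta H^{2}(\cF)$, where $\Theta$ is a bounded analytic
function with unitary boundary values in $\cB(\cF,\cE)$. The function
$\Omega=m\Theta^{*}$ on the circle is also bounded and analytic.
\item If $g\in H^{\infty}$ and $g\wedge m=1$, then $g(T)$ is a
quasiaffinity.
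\item For a bounded sequence $(f_{j})$ in $H^{\infty}$, the sequences
$(t_{j})$ satisfying
$(\sum_{j}t_{j}f_{j})\wedge m=(\bigwedge_{j}f_{j})\wedge m$ form a dense
$G_{\delta}$ in $\ell^{1}$.
\item There is an outer function $w\in H^{\infty}$ such that
$w\overline{m}$ is the sum of a function in $H^{\infty}$ and a continuous
function on the circle.
\end{enumerate}
\end{thm}

Density properties can be moved from one space to another as follows.

\begin{prop}
\label{pro:transfer}Let $\cK\ne\{0\}$, let $\cA\subset\cB(\ell^{2})$ be an
algebra, and set $\widetilde{\cA}=\cB(\cK)\odot\cA$. Assume that
$X\in\cB(\cH,\cK\otimes\ell^{2})$ and $Y\in\cB(\cK\otimes\ell^{2},\cH)$ are
quasiaffinities, and that a linear manifold $\cL\subset\cB(\cH)$ satisfies
$Y\widetilde{\cA}X\subset\cL$ and $X\cL Y\subset\widetilde{\cA}$. Then
$\cL$ is $p$-dense if and only if $\cA$ is $p$-dense. Likewise, $\cL$ has
an annihilator of rank one if and only if $\cA$ does.
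\end{prop}

\begin{proof}
If $\rho\ne0$ annihilates $\cA$ and $\rho_{0}\in\cB(\cK)$ has rank one,
then $Y(\rho_{0}\otimes\rho)X$ is not zero and annihilates $\cL$. If
$\tau\ne0$ annihilates $\cL$, then $X\tau Y$ is not zero and annihilates
$\widetilde{\cA}$. Its matrix entries, relative to an orthonormal basis of
$\cK$, annihilate $\cA$, and one of them is not zero. Both operations
preserve $\cS_{p}$, and neither increases the rank.
\end{proof}

\section{Algebras with a Prescribed Compression}

We fix $p\in[0,1)$, an infinite dimensional Hilbert space $\cK$, and a
$p$-dense linear manifold $\cL\subset\cB(\cK)$ consisting of compact
operators. We want to enlarge an algebra repeatedly while keeping its
compression inside $\cL$. The first step shows that, after an arbitrarily
small perturbation, many new operators are available for this purpose.

\begin{prop}
\label{pro:room}Let $\cG\subset\cB(\cV)$ be a finite dimensional unital
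algebra, and let $X\in\cB(\cV,\cK)$, $Y\in\cB(\cK,\cV)$. There exist a
Hilbert space $\cF$, a unital homomorphism $\pi:\cG\to\cB(\cF)$, and
contractions $E\in\cB(\cK,\cF)$, $E_{*}\in\cB(\cF,\cK)$ such that
$E_{*}\pi(\cG)E=\{0\}$ and the following holds for every $\varepsilon>0$.
Set $\cV'=\cV\oplus\cF$ and
\[
A'=A\oplus\pi(A),\quad Y'k=Yk\oplus\varepsilon Ek,\quad
X'(v\oplus f)=Xv+\varepsilon E_{*}f.
\]
Let $\cM$ consist of the compact operators $B\in\cB(\cV')$ such that
$X'A'BC'Y'\in\cL$ for all $A,C\in\cG$. Then $\cM$ is $p$-dense and
$X'\cM Y'=\cL$.
\end{prop}

\begin{proof}
Choose a basis $A_{1}=I,A_{2},\dots,A_{d}$ of $\cG$. The formulas
\[
AA_{j}=\sum_{i}\alpha_{ij}(A)A_{i},\qquad
A_{i}A=\sum_{j}\beta_{ij}(A)A_{j}
\]
define unital homomorphisms $\alpha,\beta$ of $\cG$ into the $d\times d$
scalar matrices, and $\alpha_{i1}(A_{j})=\beta_{1j}(A_{i})=\delta_{ij}$.
Set $\cF=\cK^{d}\oplus\cK^{d}$ and $\pi=\alpha\oplus\beta$. Let $E$ be the
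inclusion of $\cK$ as the first coordinate of the first copy of $\cK^{d}$,
and let $E_{*}$ select the first coordinate of the second copy. Then
$E_{*}\pi(\cG)E=\{0\}$.

Define $\widetilde{Y}:\cK^{d}\to\cV'$ and $\widetilde{X}:\cV'\to\cK^{d}$ by
\[
\widetilde{Y}(k_{j})_{j}=\sum_{j}A_{j}'Y'k_{j},\qquad
\widetilde{X}h=(X'A_{i}'h)_{i}.
\]
A compact operator $B$ belongs to $\cM$ exactly when
$\widetilde{X}B\widetilde{Y}$ belongs to the space $M_{d}(\cL)$ of matrices
with entries in $\cL$. Let $\varepsilon R$ be the projection of $\cV'$ onto
the first copy of $\cK^{d}$, and let $\varepsilon S$ be the inclusion of
the second copy in $\cV'$. The identities for $\alpha$ and $\beta$ say that
$R\widetilde{Y}=I$ and $\widetilde{X}S=I$. Hence $\cM$ contains $SLR$ for
every $L\in M_{d}(\cL)$, and $X'SLRY'$ is the $(1,1)$ entry of $L$. This
proves that $X'\cM Y'=\cL$. Moreover, $\cM$ contains
$B-S\widetilde{X}B\widetilde{Y}R$ for every compact $B$.

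Suppose now that $\tau\in\cS_{p}$ annihilates $\cM$. Then $R\tau S$
annihilates $M_{d}(\cL)$. Its entries belong to $\cS_{p}$ and annihilate
$\cL$, so $R\tau S=0$. For compact $B$ we obtain
$\tr(\tau B)=\tr(R\tau S\widetilde{X}B\widetilde{Y})=0$, and thus $\tau=0$.
\end{proof}

Any compression of a $p$-dense algebra is clearly a $p$-dense linear
manifold. We now prove a converse.

\begin{thm}
\label{thm:compression}Let $0\le p<1$, and let $\cL\subset\cB(\cK)$ be a
$p$-dense linear manifold spanned by a sequence $L_{1},L_{2},\dots$ of
compact operators. There exist a Hilbert space $\cH\supset\cK$ and a
$p$-dense algebra $\cA\subset\cB(\cH)$ such that
$\cL=\{P_{\cK}A|\cK:A\in\cA\}$.
\end{thm}

\begin{proof}
Let $\mathbb{Z}_{2}$ be the group of dyadic integers with normalized Haar
measure, and let $r_{k}(x)\in\{0,\dots,2^{k}-1\}$ be the residue of
$x\in\mathbb{Z}_{2}$ modulo $2^{k}$. For $n=2^{k}+j$, where $k\ge0$ and
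$0\le j<2^{k}$, set
\[
e_{n}(x)=1+2(j-r_{k}(x)).
\]
These functions are locally constant and $|e_{n}|\le2n$. For every $x$ we
have $e_{n}(x)=1$ for infinitely many $n$. Given an integer $t\ge1$, the
sets $U_{k,t}=\{x:r_{k}(x)+t<2^{k}\}$ increase with $k$, their union omits
only the points $-1,\dots,-t$, and
\begin{equation}
e_{n}(x+t)=e_{n}(x)-2t,\qquad x\in U_{k,t},\ n\ge2^{k}.\label{eq:drop}
\end{equation}

\emph{The induction.} We will construct spaces
\[
\cV_{n}=\cK\oplus\cF_{1}\oplus\cW_{1}\oplus\cdots\oplus\cF_{n}\oplus\cW_{n},
\]
algebras $\cN_{n}\subset\cB(\cV_{n})$ with finite spanning sets
$\Sigma_{n}$, and operators $X_{n}\in\cB(\cV_{n},\cK)$,
$Y_{n}\in\cB(\cK,\cV_{n})$ such that $X_{n}Y_{n}=I$ and
$X_{n}\cN_{n}Y_{n}\subset\cL$. We will also choose numbers
$a_{n},b_{n}\ge1$. They determine diagonal transformations $D(x)$, equal to
$I$ on $\cK$, to $a_{n}^{e_{n}(x)}I$ on $\cF_{n}$, and to
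$b_{n}^{e_{n}(x)}I$ on $\cW_{n}$. An orthonormal basis is fixed in each
summand when it is introduced. We start with $\cV_{0}=\cK$,
$\cN_{0}=\{0\}$, $\Sigma_{0}=\varnothing$, and $X_{0}=Y_{0}=I$.

At stage $n\ge1$, apply Proposition \ref{pro:room} to
$\cG=\cN_{n-1}+\mathbb{C}I$, $X_{n-1}$ and $Y_{n-1}$. This yields $\cF_{n}$
and $\pi$. Choose $a_{n}\ge1$ so that
\begin{equation}
\|\pi(A)\|\le2^{-n}a_{n},\qquad A\in\Sigma_{n-1},\label{eq:a}
\end{equation}
and use the value $\varepsilon=2^{-n}a_{n}^{-2n}$. We obtain
$\cV_{n}'=\cV_{n-1}\oplus\cF_{n}$, along with $X',Y'$ and $\cM$. Let
$\Gamma_{n}\ge1$ be a bound, independent of $x$, for the norms of $D(x)$
and $D(x)^{-1}$ on $\cV_{n}'$. Let $Z_{n}$ consist of the first $n$ basis
vectors in each summand of $\cV_{n}'$, and let $\cC_{n}$ be the set of
operators $\tau\in\cB(\cV_{n}')$ satisfying
\[
N_{1}(\tau)\le n\Gamma_{n}^{2},\qquad N_{p}(\tau)\le n\Gamma_{n}^{2},\qquad
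\max_{z,z'\in Z_{n}}|\langle\tau z,z'\rangle|\ge\frac{1}{n\Gamma_{n}^{2}}.
\]
This set is weak* compact in the dual of the compact operators, it is
contained in $\cS_{p}$, and it does not contain $0$. Since $\cM$ is
$p$-dense and consists of compact operators, the weak* open sets
$\{\tau:|\tr(\tau B)|>1\}$, $B\in\cM$, cover $\cC_{n}$. There is therefore
a finite set $\Lambda_{n}\subset\cM$ such that
\begin{equation}
\max_{B\in\Lambda_{n}}|\tr(\tau B)|>1,\qquad\tau\in\cC_{n}.\label{eq:test}
\end{equation}
We also include in $\Lambda_{n}$ an operator $B$ with $X'BY'=L_{n}$.

Let $\cW_{n}$ be a second copy of $\cV_{n}'$, so that
$\cV_{n}=\cV_{n}'\oplus\cW_{n}$. Set $Y_{n}k=Y'k\oplus0$ and
$X_{n}(v\oplus v')=X'v$. We identify $A\in\cG$ with its extension
$A'\oplus A'$. Since $E_{*}\pi(A)E=0$, we have
\begin{equation}
X_{n}AY_{n}=X_{n-1}AY_{n-1},\qquad A\in\cG.\label{eq:stable}
\end{equation}
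For $B\in\cB(\cV_{n}')$ write
\[
\widehat{B}=\begin{bmatrix}B & -B\\ B & -B\end{bmatrix}\in\cB(\cV_{n}).
\]
The product of any two such operators is zero, and
$A\widehat{B}C=\widehat{A'BC'}$ for $A,C\in\cG$. Consequently
\[
\cN_{n}=\cN_{n-1}+\operatorname{span}\{A\widehat{B}C:A,C\in\cG,\
B\in\Lambda_{n}\}
\]
is a finite dimensional algebra. By (\ref{eq:stable}) and the definition of
$\cM$, we have $X_{n}Y_{n}=I$ and $L_{n}\in X_{n}\cN_{n}Y_{n}\subset\cL$.
Choose a finite spanning set $\Sigma_{n}\subset\cN_{n}$ containing
$\Sigma_{n-1}$ and all $\widehat{B}$ with $B\in\Lambda_{n}$. The stage is
completed by choosing $b_{n}\ge1$ so that
\begin{equation}
\|A'\|\le2^{-n}b_{n}\quad(A\in\Sigma_{n-1}),\qquad
\Gamma_{n}\|B\|\le2^{-n}b_{n}\quad(B\in\Lambda_{n}).\label{eq:b}
\end{equation}

\emph{The algebra.} Let $\cV$ be the completion of $\bigcup_{n}\cV_{n}$.
The algebra $\cN=\bigcup_{n}\cN_{n}$ acts on $\bigcup_{n}\cV_{n}$, and an
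element of $\cN_{n}$ leaves invariant $\cV_{n}$ and each of the summands
$\cF_{i},\cW_{i}$ with $i>n$. For $A\in\cN$ and $x\in U_{k,t}$ set
\[
A_{t}(x)=D(x+t)AD(x)^{-1}.
\]
If $A\in\Sigma_{n}$, $i>n$, and $i\ge2^{k}$, then (\ref{eq:drop}) shows
that $A_{t}(x)$ equals $a_{i}^{-2t}A$ on $\cF_{i}$ and $b_{i}^{-2t}A$ on
$\cW_{i}$. By (\ref{eq:a}) and (\ref{eq:b}),
\begin{equation}
\|A_{t}(x)|\cF_{i}\oplus\cW_{i}\|\le2^{-i}.\label{eq:tail}
\end{equation}
It follows that, for every $A\in\cN$, $A_{t}$ is a locally constant
function from the compact set $U_{k,t}$ to $\cB(\cV)$.

Set $\cH=L^{2}(\mathbb{Z}_{2};\cV)$. Given $t\ge1$, $A\in\cN$, and a
function $g\in L^{\infty}(\mathbb{Z}_{2})$ which vanishes outside some
$U_{k,t}$, define $M(t,g,A)\in\cB(\cH)$ by
\[
(M(t,g,A)f)(x+t)=g(x)A_{t}(x)f(x).
\]
If $x\in U_{k,t}$ and $x+t\in U_{k,s}$, then $x\in U_{k,t+s}$. Thus
\[
M(s,h,C)M(t,g,A)=M(t+s,\,g\cdot h(\cdot+t),\,CA),
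\]
and the linear span $\cA$ of all these operators is an algebra.

\emph{The compression.} Extend $X_{n}$ by zero to $\cV$. The choice of
$\varepsilon$ at stage $n$ gives
\[
\|D(x)(Y_{n}-Y_{n-1})\|\le2^{-n},\qquad
\|(X_{n}-X_{n-1})D(x)^{-1}\|\le2^{-n}.
\]
Hence the norm limits $Y(x)=\lim_{n}D(x)Y_{n}$ and
$X(x)=\lim_{n}X_{n}D(x)^{-1}$ exist uniformly in $x$. From
(\ref{eq:stable}) we deduce that $X(x)Y(x)=I$, and that
$X(x+t)A_{t}(x)Y(x)=X_{n}AY_{n}$ for $A\in\cN_{n}$ and $x\in U_{k,t}$.
Define $Y\in\cB(\cK,\cH)$ and $X\in\cB(\cH,\cK)$ by $(Y\xi)(x)=Y(x)\xi$ and
$Xf=\int X(x)f(x)\,dx$. Then $XY=I$ and
\[
XM(t,g,A)Y=\Bigl(\int g(x)\,dx\Bigr)X_{n}AY_{n},\qquad A\in\cN_{n},
\]
so that $X\cA Y=\cL$. For the equivalent Hilbert space norm
$(\|Xf\|^{2}+\|f-YXf\|^{2})^{1/2}$ on $\cH$, the operator $Y$ is an
isometry and $X$ is its adjoint. With this norm, and with $\cK$ identified
with $Y\cK$, the compression of $\cA$ is $\cL$. Since $p$-density is
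invariant under similarity, it remains to prove that $\cA$ is $p$-dense for
the original norm.

\emph{Density in one fiber.} Fix $x\in U_{k,t}$. We claim that
$\{A_{t}(x):A\in\cN\}$ is $p$-dense in $\cB(\cV)$. Let $\sigma\ne0$ be an
operator on $\cV$ of class $\cS_{p}$, and pick basis vectors $z,z'$ with
$\langle\sigma z,z'\rangle\ne0$. Choose $n\ge2^{k}$ such that $e_{n}(x)=1$,
and so large that $z,z'\in Z_{n}$ and
\[
|\langle\sigma z,z'\rangle|\ge1/n,\qquad
\max\{N_{1}(\sigma),N_{p}(\sigma)\}\le n,\qquad
3\cdot2^{-n}N_{1}(\sigma)<1.
\]
Let $Q$ be the projection onto $\cV_{n}'$. The operator
$\tau=D(x)^{-1}Q\sigma D(x+t)|\cV_{n}'$ belongs to $\cC_{n}$. By
(\ref{eq:test}), there is $B\in\Lambda_{n}$ such that
\[
|\tr(\sigma B_{0})|=|\tr(\tau B)|>1,\quad\text{where }
B_{0}=D(x+t)BD(x)^{-1}Q.
\]
Take $A=\widehat{B}\in\Sigma_{n}$. We have $e_{n}(x)=1$ and
$e_{n}(x+t)=1-2t$, so the restriction of $A_{t}(x)$ to
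$\cV_{n}'\oplus\cW_{n}$ is
\[
\begin{bmatrix}D(x+t)BD(x)^{-1} & -b_{n}^{-1}D(x+t)B\\
b_{n}^{1-2t}BD(x)^{-1} & -b_{n}^{-2t}B\end{bmatrix}.
\]
By (\ref{eq:b}), each entry except the first has norm at most $2^{-n}$.
Together with (\ref{eq:tail}), this gives
$\|A_{t}(x)-B_{0}\|\le3\cdot2^{-n}$. Therefore
$\tr(\sigma A_{t}(x))\ne0$, and the claim is proved.

\emph{Density of $\cA$.} Let $\tau\in\cS_{p}$ annihilate $\cA$, and write
$\tau=\sum_{j}\xi_{j}\eta_{j}^{*}$ with $\xi_{j},\eta_{j}\in\cH$ and
$\|\xi_{j}\|^{2}=\|\eta_{j}\|^{2}=\mu_{j}(\tau)$. For $y\in\mathbb{Z}_{2}$
set
\[
\sigma_{y}(x)=\sum_{j}\xi_{j}(x)\eta_{j}(x+y)^{*}.
\]
Since $\int\|\xi_{j}(x)\|\|\eta_{j}(x+y)\|\,dx\le\mu_{j}(\tau)$, the series
converges in $L^{1}(\mathbb{Z}_{2};\cS_{1})$ uniformly in $y$. Translation
is continuous in $L^{2}$, so $y\mapsto\sigma_{y}$ is a continuous map into
this space. We also have $\sigma_{y}(x)\in\cS_{p}$ for almost every $x$.
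Indeed, the sum is finite when $p=0$, and for $p>0$ subadditivity and
Jensen's inequality yield $\int N_{p}(\sigma_{y}(x))\,dx\le N_{p}(\tau)$.
Now
\[
0=\tr(\tau M(t,g,A))=\int g(x)\tr(\sigma_{t}(x)A_{t}(x))\,dx
\]
for all admissible $t,g,A$. As $\cN$ has countable dimension, for almost
every $x$ the operator $\sigma_{t}(x)$ annihilates all the $A_{t}(x)$. The
claim implies that $\sigma_{t}=0$ for $t=1,2,\dots$. The positive integers
are dense in $\mathbb{Z}_{2}$, and therefore $\sigma_{y}=0$ for every $y$.
By Fubini's theorem, the integral kernel
$\sum_{j}\xi_{j}(x)\eta_{j}(x')^{*}$ of $\tau$ vanishes almost everywhere.
Thus $\tau=0$.
\end{proof}

The case $p=0$ of the next result answers the question raised in the
introduction.

\begin{thm}
\label{thm:main}Let $0\le p<1$.
\begin{enumerate}
\item If $\rho\in\cB(\cK)$ belongs to $\cS_{1}\setminus\cS_{p}$, then
$\rho\oplus0$ annihilates a $p$-dense algebra on some Hilbert space
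$\cH\supset\cK$.
\item There is a unital, ultraweakly closed algebra on $\ell^{2}$ which is
$p$-dense, but not $q$-dense for any $q\in(p,1]$.
\end{enumerate}
In particular, there is a proper, ultraweakly closed unital subalgebra of
$\cB(\ell^{2})$ which is dense in the weak operator topology.
\end{thm}

\begin{proof}
Let $\cL$ be spanned by a norm dense sequence in the space of compact
operators $L$ with $\tr(\rho L)=0$. The only annihilators of $\cL$ are the
scalar multiples of $\rho$, so $\cL$ is $p$-dense. Theorem
\ref{thm:compression} provides the algebra $\cA$ required in (1). For (2),
take $\rho$ diagonal, with eigenvalues $\pm j^{-1/p}$ if $p>0$ and
$\pm2^{-j}$ if $p=0$, where $j=1,2,\dots$. Then $\tr\rho=0$,
$\rho\notin\cS_{p}$, and $\rho\in\cS_{q}$ for $q>p$. The ultraweak closure
of $\cA+\mathbb{C}I$ is a $p$-dense algebra annihilated by $\rho\oplus0$.
\end{proof}

The algebra $\cB(\cH)$ has no nontrivial ultraweakly closed ideals. Its
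weakly dense subalgebras, on the other hand, can have arbitrary quotients.

\begin{cor}
For every ultraweakly closed algebra $\cD\subset\cB(\cK)$ there exist an
ultraweakly closed, weakly dense algebra $\cA$ on $\cK\otimes\ell^{2}$
containing $\cD\otimes I$, and an ultraweakly continuous, contractive
homomorphism $\Phi:\cA\to\cD$ such that $\Phi(D\otimes I)=D$ for $D\in\cD$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main}(1), some weakly dense algebra $\cA_{0}$ on
$\ell^{2}$ is annihilated by a positive operator $\rho$ of trace one. Let
$\Phi$ be the ultraweakly continuous slice map determined by
$\Phi(B\otimes A)=\tr(\rho A)B$. It vanishes on the ideal
$\cB(\cK)\odot\cA_{0}$ of the algebra $\cD\otimes I+\cB(\cK)\odot\cA_{0}$.
It is therefore multiplicative on this algebra, and hence on its ultraweak
closure $\cA$. Weak density follows from Proposition \ref{pro:transfer}.
\end{proof}

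\section{Transitive Algebras Containing an Operator of Class $C_{0}$}
\label{sec:C0}

Let $T$ be an operator of class $C_{0}$ with minimal function $m$, acting
on $\cH=H^{2}(\cE)\ominus\Theta H^{2}(\cF)\ne\{0\}$ as in Theorem
\ref{thm:known}(3). We compare it with the operator $J=S(m)\otimes I$ on
$\cJ=H^{2}(\ell^{2})\ominus mH^{2}(\ell^{2})$. Operators
$X\in\cB(\cH,\cJ)$ and $Y\in\cB(\cJ,\cH)$ will be called
\emph{intertwiners} if $XT=JX$ and $TY=YJ$, respectively.

For a bounded analytic function $\Phi$ with values in $\cB(\ell^{2})$, let
$\Phi(J)$ be the compression to $\cJ$ of multiplication by $\Phi$. This
operator commutes with $J$, it is multiplicative in $\Phi$, and it depends
only on the entries of $\Phi$ modulo $mH^{\infty}$. Since
$\Theta\Omega=mI$ and $\Omega\Theta=mI$, any $Q\in\cB(\ell^{2},\cE)$ and
$R\in\cB(\cF,\ell^{2})$ determine intertwiners
\[
Y_{Q}=P_{\cH}Q|\cJ,\qquad X_{R}=P_{\cJ}R\Omega|\cH,
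\]
and $X_{R}Y_{Q}=(R\Omega Q)(J)$. If $Q$ is onto, so is $Y_{Q}$. If $R$ is
an isometry, then $X_{R}$ is injective, because $\Omega h\in mH^{2}(\cF)$
implies $h\in\Theta H^{2}(\cF)$.

\begin{prop}
\label{pro:summand}Assume that no operator $u(T)$, $u\in H^{\infty}$, is
compact and nonzero. Then there exist intertwiners $X,Y$ and a function
$g\in H^{\infty}$ such that $g\wedge m=1$ and $XY=g(J)$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:known}(6), there is an outer function $w$ with
$w\overline{m}\in\psi+H^{\infty}$, where $\psi$ is continuous. We have
$\dist(wv,mH^{\infty})=\dist(\psi v,H^{\infty})$ for $v\in H^{\infty}$.
Approximating $\psi$ by trigonometric polynomials, we see that
\begin{equation}
\dist(wv_{n},mH^{\infty})\to0\label{eq:smooth}
\end{equation}
for every bounded sequence $(v_{n})$ in $H^{\infty}$ which tends to zero
pointwise in the disk.

Fix a free ultrafilter on the positive integers. For weakly null sequences
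$y=(y_{n})$ in $\cE$ and $x=(x_{n})$ in $\cF$, let $f_{y,x}\in H^{\infty}$
be the weak* limit of $\langle\Omega(\cdot)y_{n},x_{n}\rangle$ along this
ultrafilter. This is a bounded sesquilinear map on the two Banach spaces of
weakly null sequences. Let $d$ be the greatest common inner divisor of $m$
and all the functions $f_{y,x}$. We first show that $d$ is constant.

Set $u=wm/d$ and $\Phi=u\Theta^{*}=w\overline{d}\Omega$. For $h\in\cH$ we
have
\[
\|u(T)h\|=\dist(uh,\Theta H^{2}(\cF))=\|H_{\Phi}h\|,
\]
where $H_{\Phi}:H^{2}(\cE)\to L^{2}(\cF)\ominus H^{2}(\cF)$ is the Hankel
operator with symbol $\Phi$. The symbol $\psi(m/d)\Omega$ gives the same
operator. Replacing $\psi$ by trigonometric polynomials, we approximate
$H_{\Phi}$ in norm by block Hankel matrices with finitely many nonzero
blocks. Hence $H_{\Phi}$ is the norm limit of its own finite block
sections. The blocks are the Fourier coefficients $\Phi_{-k}$, $k\ge1$. The
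limit of $\langle\Phi_{-k}y_{n},x_{n}\rangle$ along the ultrafilter is a
Fourier coefficient with negative index of
$w\overline{d}f_{y,x}\in H^{\infty}$, so it is zero. Taking
$x_{n}=\Phi_{-k}y_{n}$, we conclude that $\Phi_{-k}$ is compact. Thus
$H_{\Phi}$ and $u(T)$ are compact. The hypothesis forces $u(T)=0$, and $d$
is constant because $w$ is outer.

A greatest common inner divisor is already determined by a countable
subfamily. There are thus pairs $(y^{j},x^{j})$ of weakly null sequences,
of norm at most one, with $\bigwedge_{j}f_{y^{j},x^{j}}\wedge m=1$. By
Theorem \ref{thm:known}(5) and Baire's theorem, some $\ell^{1}$ combination
$y$ of the $y^{j}$ satisfies
$f_{y,x^{i}}\wedge m=\bigwedge_{j}f_{y^{j},x^{i}}\wedge m$ for every $i$.
Applying the same result once more, we find a combination $x$ of the
$x^{i}$ such that $f=f_{y,x}$ satisfies $f\wedge m=1$. After passing to a
subsequence, we may assume that
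$\langle\Omega(\cdot)y_{n},x_{n}\rangle\to f$ pointwise.

Set $\varphi=wf$. By Beurling's theorem, the ideal
$\varphi H^{\infty}+mH^{\infty}$ is dense in $H^{2}$. Take an element $c$
of this ideal close to $1$ in $H^{2}$, and multiply it by the outer
function which is positive at $0$ and has modulus $\min\{1,1/|c|\}$. In
this way we obtain $a_{n},c_{n}\in H^{\infty}$ such that
\[
c_{n}-a_{n}\varphi\in mH^{\infty},\qquad\|c_{n}\|_{\infty}\le1,\qquad
|1-c_{n}(0)|\le2^{-n}.
\]
Using (\ref{eq:smooth}) and weak convergence, we now select a further
subsequence of the pairs $(y_{n},x_{n})$, one pair at a time. We arrange
that $|\langle y_{i},y_{j}\rangle|$ and $|\langle x_{i},x_{j}\rangle|$ are
at most $2^{-i-j}$ for $i\ne j$, and that for all $i,j$
\begin{equation}
w\langle\Omega(\cdot)y_{j},x_{i}\rangle\in
\delta_{ij}\varphi+r_{ij}+mH^{\infty},\qquad
(1+\|a_{i}\|_{\infty})\|r_{ij}\|_{\infty}\le8^{-i-j},\label{eq:gram}
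\end{equation}
with $r_{ij}\in H^{\infty}$. Only finitely many conditions are imposed on
each new pair. The formulas $Qe_{j}=y_{j}$ and
$Rh=(\langle h,x_{i}\rangle)_{i}$, where $(e_{j})$ is the standard basis of
$\ell^{2}$, define bounded operators, and
$w(J)X_{R}Y_{Q}=(\varphi I+r)(J)$ with $r=[r_{ij}]$.

It remains to remove the error $r$. Set $\nu(k,i)=2^{k-1}(2i-1)$ for
$k,i\ge1$. This map is injective and $\nu(k,i)\ge k$. Define
$V,V_{k}\in\cB(\ell^{2})$ by
\[
Ve_{j}=\sum_{l\ge1}2^{-l}e_{\nu(l,j)},\qquad
V_{k}\xi=(2^{k}\xi_{\nu(k,i)})_{i},
\]
so that $V_{k}V=I$. The intertwiner $Y=Y_{QV}$ satisfies
\[
w(J)X_{V_{k}R}Y=(\varphi I+V_{k}rV)(J)
\]
for every $k$. Fix $k$. Let $C$ be the diagonal matrix with entries
$c_{\nu(k,i)}$, and let $G$ have entries
$G_{ij}=a_{\nu(k,i)}(V_{k}rV)_{ij}$. By (\ref{eq:gram}),
\[
\sum_{i,j}\|G_{ij}\|_{\infty}\le
2^{k}\sum_{n\ge k}\sum_{n'\ge1}8^{-n-n'}\le2^{-k}.
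\]
With $M=C+G$, the matrices $C(\varphi I+V_{k}rV)$ and $\varphi M$ agree
entrywise modulo $mH^{\infty}$. Let $M_{n}$ and $G_{n}$ be the upper left
$n\times n$ corners of $M$ and $G$. At each point of the disk we have
$\mu_{j}(M_{n})\le1+\mu_{j}(G_{n})$ and $N_{1}(G_{n})\le2^{-k}$. Therefore
$\det M_{n}$ and the adjugate matrix $\adj M_{n}$ are bounded in norm by
$\exp(2^{-k})$. Moreover, $N_{1}(M_{n}(0)-I)\le3\cdot2^{-k}$, and thus
$|\det M_{n}(0)-1|\le\exp(3\cdot2^{-k})-1$. Along a subsequence,
$\det M_{n}$ and $(\adj M_{n})\oplus0$ converge pointwise, the latter in
the weak operator topology, to bounded analytic functions $\delta_{k}$ and
$Z$. Since $((\adj M_{n})\oplus0)Me_{j}=(\det M_{n})e_{j}$ for $j\le n$, we
have $ZM=\delta_{k}I$. The intertwiner $X_{k}=(wZC)(J)X_{V_{k}R}$ then
satisfies
\[
X_{k}Y=(\varphi\delta_{k})(J).
\]

We have $\|\delta_{k}\|_{\infty}\le\exp(2^{-k})$ and $\delta_{k}(0)\to1$.
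A common inner divisor of the $\delta_{k}$ must therefore have modulus one
at the origin, so it is constant. Apply Theorem \ref{thm:known}(5) to the
functions $\delta_{k}/(1+\|X_{k}\|)$. We obtain scalars $t_{k}$ such that
$\sum_{k}|t_{k}|(1+\|X_{k}\|)<\infty$ and
$(\sum_{k}t_{k}\delta_{k})\wedge m=1$. The proposition follows with
$X=\sum_{k}t_{k}X_{k}$ and $g=\varphi\sum_{k}t_{k}\delta_{k}$.
\end{proof}

The intertwiners just constructed may ignore part of $\cH$. We show next
that this part can be absorbed.

\begin{prop}
\label{pro:quasi}Under the hypothesis of Proposition \ref{pro:summand},
there exist a Hilbert space $\cK$, operators $T_{0},C\in\cB(\cK)$, and
quasiaffinities $X\in\cB(\cH,\cK\otimes\ell^{2})$,
$Y\in\cB(\cK\otimes\ell^{2},\cH)$ such that
\[
XT=(T_{0}\otimes I)X,\qquad TY=Y(T_{0}\otimes I),\qquad XY=C\otimes I.
\]
\end{prop}

\begin{proof}
Let $X_{*},Y_{*}$ be intertwiners with $X_{*}Y_{*}=g(J)$ and $g\wedge m=1$.
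Both $g(T)$ and $g(J)$ are quasiaffinities by Theorem \ref{thm:known}(4).
Choose isometries $U_{1},U_{2},\dots$ on $\cJ$ which commute with $J$ and
$J^{*}$, and whose ranges form an orthogonal decomposition of $\cJ$. Set
$P_{k}=Y_{*}U_{k}$ and $P_{k}'=U_{k}^{*}X_{*}$ for $k\ge1$. These
intertwiners are uniformly bounded, and $P_{k}'P_{k}=g(J)$. The operator
$W=g(T)-Y_{*}X_{*}$ satisfies $X_{*}W=0$ and $WY_{*}=0$. Set $P_{0}=WY_{Q}$
and $P_{0}'=X_{R}W$, where $Q$ is onto and $R$ is an isometry. Then
$P_{j}'P_{k}=0$ for all distinct $j,k\ge0$. Since $g(T)=W+Y_{*}X_{*}$, the
ranges of the $P_{j}$, $j\ge0$, span a dense manifold in $\cH$, and the
kernels of the $P_{j}'$, $j\ge0$, have zero intersection.

We construct intertwiners $X_{n},Y_{n}$, $n\ge1$, such that
\begin{equation}
X_{i}Y_{l}=\delta_{il}\,g(J),\label{eq:biorth}
\end{equation}
and such that, for each $n$, we have $P_{k}'Y_{n}=0$ and $X_{n}P_{k}=0$ for
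all large $k$. Fix a sequence $j(n)$ in which every nonnegative integer
occurs for infinitely many odd $n$ and for infinitely many even $n$. Assume
that $X_{i},Y_{i}$ have been defined for $i<n$, and set
\[
\Pi=g(T)-\sum_{i<n}Y_{i}X_{i}.
\]
Then $X_{i}\Pi=0$ and $\Pi Y_{i}=0$ for $i<n$. Write $j=j(n)$, and choose
$k>j$ so large that $P_{k}'Y_{i}=0$ and $X_{i}P_{k}=0$ for $i<n$. For this
$k$, and for all sufficiently large ones, we have $P_{k}'\Pi P_{j}=0$ and
$P_{j}'\Pi P_{k}=0$. The required properties are therefore preserved if we
set
\begin{align*}
Y_{n} & =\Pi P_{j}+n^{-1}P_{k}, & X_{n} & =nP_{k}' &  & (n\text{ odd}),\\
X_{n} & =P_{j}'\Pi+n^{-1}P_{k}', & Y_{n} & =nP_{k} &  & (n\text{ even}).
\end{align*}

For odd $n$ we have
$g(T)P_{j}=Y_{n}+\sum_{i<n}Y_{i}X_{i}P_{j}-n^{-1}P_{k}$. Letting
$n\to\infty$ with $j(n)=j$, we see that the closed span of the ranges of
the $Y_{i}$ contains $g(T)P_{j}\cJ$ for every $j$, so it equals $\cH$. If
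$X_{i}h=0$ for all $i$, then $P_{j}'g(T)h=-n^{-1}P_{k}'h$ for even $n$.
Hence $P_{j}'g(T)h=0$ for every $j$, and thus $h=0$.

Choose $\gamma_{n}>0$ with
$\sum_{n}\gamma_{n}(1+\|X_{n}\|+\|Y_{n}\|)<\infty$, and define operators
between $\cH$ and $\bigoplus_{n}\cJ$ by
\[
Xh=\bigoplus_{n}\gamma_{n}X_{n}h,\qquad
Y\Bigl(\bigoplus_{n}\xi_{n}\Bigr)=\sum_{n}\gamma_{n}Y_{n}\xi_{n}.
\]
Then $X$ is injective and $Y$ has dense range. By (\ref{eq:biorth}),
$XY=\bigoplus_{n}\gamma_{n}^{2}g(J)$ is a quasiaffinity, and therefore so
are $X$ and $Y$. Finally, $\bigoplus_{n}\cJ=\cK\otimes\ell^{2}$ with
$\cK=\bigoplus_{n}\cH(m)$, and we take $T_{0}=\bigoplus_{n}S(m)$ and
$C=\bigoplus_{n}\gamma_{n}^{2}g(S(m))$.
\end{proof}

We can now characterize the operators of class $C_{0}$ which force density.

\begin{thm}
\label{thm:C0}For an operator $T$ of class $C_{0}$, the following
assertions are equivalent.
\begin{enumerate}
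\item There is $u\in H^{\infty}$ such that $u(T)$ is compact and nonzero.
\item Every unital transitive algebra containing $T$ is ultraweakly dense.
\item Every unital transitive algebra containing $T$ is weakly dense.
\item Every unital weakly dense algebra containing $T$ is ultraweakly
dense.
\end{enumerate}
If they fail, then for every $p\in[0,1)$ the operator $T$ belongs to a
unital, ultraweakly closed algebra which is $p$-dense, but not $q$-dense
for any $q\in(p,1]$.
\end{thm}

\begin{proof}
The ultraweak closure of a unital algebra containing $T$ contains every
$u(T)$. Thus (1) implies (2) by Theorem \ref{thm:known}(1), and (2) clearly
implies (3) and (4).

Assume that (1) fails, and let $X,Y$ be given by Proposition
\ref{pro:quasi}. For a unital algebra $\cA\subset\cB(\ell^{2})$, set
$\widetilde{\cA}=\cB(\cK)\odot\cA$ and
\[
\cA_{T}=\mathbb{C}[T]+Y\widetilde{\cA}X.
\]
Both $T_{0}\otimes I$ and $XY$ belong to $\widetilde{\cA}$. It follows that
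$\cA_{T}$ is a unital algebra containing $T$, and that
$X\cA_{T}Y\subset\widetilde{\cA}$. Proposition \ref{pro:transfer} now
applies. When $\cA$ is the algebra of Theorem \ref{thm:known}(2), $\cA_{T}$
is transitive but not weakly dense, so (3) fails. When $\cA$ is the algebra
of Theorem \ref{thm:main}(2), the ultraweak closure of $\cA_{T}$ has the
properties in the last assertion. In particular, (4) fails.
\end{proof}

An algebraic operator becomes an operator of class $C_{0}$ after
multiplication by a small scalar, and each $H^{\infty}$ function of the
resulting operator is a polynomial in it. This gives the following special
case.

\begin{cor}
An algebraic operator $T$ belongs to a proper, weakly closed, unital
transitive algebra if and only if no polynomial in $T$ is compact and
nonzero.
\end{cor}

The proof of Proposition \ref{pro:quasi} shows that the conditions of
Theorem \ref{thm:C0} can only fail if $T$ is quasisimilar to
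$S(m)\oplus S(m)\oplus\cdots$. They are not, however, determined by the
Jordan model of $T$. For $m(\lambda)=\lambda^{2}$, they hold for the
compact operator $\bigoplus_{n}n^{-1}S(m)$ and fail for the quasisimilar
operator $\bigoplus_{n}S(m)$. We do not know whether a transitive algebra
containing the unilateral shift, which is weakly dense by Arveson's
theorem, must be ultraweakly dense.

\end{document}
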